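\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lm}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}

\newcommand\cv{^{\smile}}
\newcommand\mo{^{-1}}
\newcommand\seq{\subseteq}
\newcommand\ident{1\textnormal{'}}
\newcommand\f[1]{\mathfrak{#1}}
\newcommand\mc[1]{\mathcal{#1}}
\newcommand\Z{\mathbb Z}
\newcommand\RA{\mathsf{RA}}
\newcommand\K{\mathsf K}
\newcommand\Sym{\operatorname{Sym}^2}

\begin{document}

\title[Groups that force representability]{Groups that force the
representability of coset relation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every measurable atom of a relation algebra carries a group. Andr\'eka and
Givant found a non-representable measurable relation algebra whose groups are
copies of $\Z_2^3$, and they proved representability when the groups are finite
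and cyclic. We locate the boundary between these two kinds of behavior. Let $\K$
be a class of groups that is closed under normal subgroups, or consists of
nilpotent groups, or consists of finite solvable groups. Then all atomic
measurable relation algebras with groups in $\K$ are representable if and only
if no quotient of a group in $\K$ has a central subgroup $\Z_p^3$, with $p$
prime. In particular, a set of finite measures forces representability exactly
when its members are cube-free.

Any group that violates the condition is the common group of non-representable
coset relation algebras with relational bases of arbitrarily large finite
dimension. An example built from $\mathrm{PSL}_2(13)$ shows that the criterion
is false for arbitrary classes of finite groups.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Let $x$ be an atom below the identity element of a relation algebra. If $x;1;x$
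is a sum of functional elements, then $x$ is called \emph{measurable}. The atoms
below $x;1;x$ then form a group $G_x$, whose order is the \emph{measure} of $x$.
The algebra is \emph{measurable} when its identity element is a sum of such
atoms. Givant \cite{giv1} constructed representable algebras of this kind from
systems of groups. Andr\'eka and Givant \cite{coset} enlarged the construction
to that of \emph{coset relation algebras}, and showed that one of these, with
five groups isomorphic to $\Z_2^3$, is not representable
\cite[Theorem 5.2]{coset}. By \cite{ga}, the completion of every atomic
measurable relation algebra is isomorphic to a coset relation algebra.

Which groups permit such a failure of representability? Andr\'eka, Givant, and
N\'emeti \cite{agn} extended the example to the groups $F^3$, with $F$ abelian
and non-trivial. Hodkinson \cite{hod} used finite vector spaces to obtain
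non-representable measurable algebras that satisfy any given finite set of
equations true in the representable algebras. In the other direction, Andr\'eka
and Givant \cite{ag} proved representability when all the groups are finite and
cyclic, extending the atomic case of Maddux's theorem on pair-dense algebras
\cite{ma91}. They also announced it for products of two finite cyclic groups,
for groups with no chain of four normal subgroups, and consequently for measures
at most seven (see \cite{ga02} and the introduction of \cite{ag}). As far as we
know, proofs of these announcements have not been published.

Say that a group has a \emph{central cube} if one of its quotients has a central
subgroup isomorphic to $\Z_p^3$ for some prime $p$. Our main result,
Theorem~\ref{T:main}, concerns a class $\K$ of groups that is closed under
normal subgroups, or consists of nilpotent groups, or consists of finite
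solvable groups. It says that \emph{all atomic measurable relation algebras with
groups in $\K$ are representable if and only if no group in $\K$ has a central
cube}. The positive half applies to infinite groups, and to non-abelian groups
with abelian subgroups of arbitrarily large rank. The negative half needs no
hypothesis on the class. For every group $G$ with a central cube and every $n$,
there is a non-representable coset relation algebra in Maddux's variety $\RA_n$
all of whose groups are copies of $G$. Thus the phenomenon found by Hodkinson
occurs over each such group, fixed in advance.

Some hypothesis on $\K$ is necessary for the positive half. We construct a
finite group with no central chief factor at all that is nevertheless the common
group of a non-representable algebra. We do not have a criterion that covers
every individual group.

Section~\ref{S:prelim} collects the required facts about measurable algebras.
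Section~\ref{S:cosets} proves a theorem on solving systems of cosets, and
Section~\ref{S:rep} derives two representation theorems from it. The examples
over a prescribed group are given in Section~\ref{S:ex}, the main theorem in
Section~\ref{S:main}, and the non-solvable example in Section~\ref{S:psl}.
Background on relation algebras can be found in \cite{hh02} and \cite{ma06}.

\section{Measurable relation algebras}\label{S:prelim}

The material of this section is known; see especially \cite{ga}. Short proofs
are included for the two lemmas that we need in a particular form. Fix an atomic
measurable relation algebra $\f A$, and let $I$ be its set of measurable atoms.
Each atom lies below a unique rectangle $x;1;y$ with $x,y\in I$. The condition
$x;1;y\ne0$ defines an equivalence relation on $I$, whose classes we call
\emph{components}. We use without comment the complete distributivity of
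relative multiplication and the cycle laws. For atoms, the latter say that
$c\le a;b$, $\,b\le a\cv;c$, and $a\le c;b\cv$ are equivalent. Also, the
relative product of non-zero elements below $x;1;y$ and $y;1;z$ is non-zero.
The identity element of a group is denoted by $e$.

\begin{lm}[Stabilizer Lemma]\label{L:stab}
Let $a\le x;1;y$ and $b\le y;1;z$ be atoms.
\begin{enumerate}
\item[(i)] The groups $G_x$ and $G_y$ act transitively, on the left and right
respectively, on the atoms below $x;1;y$. The left stabilizer of $a$ is a normal
subgroup $H_{xy}$ that does not depend on $a$, and the right stabilizer is
$H_{yx}$. The equation $g;a=a;h$ defines an isomorphism from $G_x/H_{xy}$ to
$G_y/H_{yx}$.
\item[(ii)] $a;a\cv=\sum H_{xy}$.
\item[(iii)] The atoms below $a;b$ form one orbit of $H_{xy}$.
\end{enumerate}
\end{lm}

\begin{proof}
Translation by a group element is an order automorphism of the set of elements
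below $x;1;y$, so it permutes the atoms. If $a'\le x;1;y$ is an atom and
$g\in G_x$, then $g\le a';a\cv$ if and only if $a'=g;a$. This gives (ii) and
left transitivity. The right-hand statements follow by taking converses, and the
rest of (i) holds for any two commuting transitive actions. If $c\le a;b$ is an
atom, then
\[\textstyle a;b\le a;a\cv;c=(\sum H_{xy});c\le(\sum H_{xy});a;b=a;b,\]
which proves (iii).
\end{proof}

\begin{df}
Let $J$ be a subset of a component. A \emph{scaffold on $J$} is a system of
atoms $s_{xy}\le x;1;y$ such that, for all $x,y,z\in J$,
\[s_{xx}=x,\qquad s_{yx}=s_{xy}\cv,\qquad s_{xz}\le s_{xy};s_{yz}.\]
\end{df}

By \cite[Section 7]{ga}, the algebra $\f A$ is completely representable if and
only if each component carries a scaffold. For a finite algebra, this is
equivalent to representability. A measurable algebra whose groups are finite is
automatically atomic \cite[Theorem 8.3]{ga}.

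A \emph{basic matrix} is an $n\times n$ matrix $\mu$ of atoms with
$\mu_{ii}\le\ident$, $\,\mu_{ji}=\mu_{ij}\cv$, and
$\mu_{ik}\le\mu_{ij};\mu_{jk}$ for all $i,j,k<n$. A set $\mc B$ of such matrices
is an \emph{$n$-dimensional relational basis} if it has the following properties.
\begin{enumerate}
\item[(B1)] Every atom is the entry $\mu_{01}$ of some $\mu\in\mc B$.
\item[(B2)] If $\mu\in\mc B$, if $k\ne i,j$, and if $a,b$ are atoms with
$\mu_{ij}\le a;b$, then some $\mu'\in\mc B$ agrees with $\mu$ outside row and
column $k$, and has $\mu'_{ik}=a$ and $\mu'_{kj}=b$.
\end{enumerate}
For $n\ge4$, the subalgebras of atomic relation algebras with such a basis form
a variety $\RA_n$. These varieties decrease with $n$, and their intersection is
the class of representable relation algebras (Maddux \cite{ma83}; see also
\cite[Chapter 12]{hh02}).

Given a scaffold $s$ on $J$, define an atom
\[\lambda_s(g,h)=g\cv;s_{xy};h\qquad(x,y\in J,\ g\in G_x,\ h\in G_y).\]

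\begin{lm}[Witness Lemma]\label{L:wit}
Let $s$ be a scaffold on $J$, and let $x,y,z\in J$.
\begin{enumerate}
\item[(i)] Every matrix of the form $(\lambda_s(g_i,g_j))_{i,j<n}$ is basic.
\item[(ii)] If $g\in G_x$, then every atom below $x;1;y$ equals $\lambda_s(g,h)$
for some $h\in G_y$.
\item[(iii)] If $g\in G_x$ and $k\in G_z$, and if $a\le x;1;y$ and $b\le y;1;z$
are atoms with $\lambda_s(g,k)\le a;b$, then $\lambda_s(g,h)=a$ and
$\lambda_s(h,k)=b$ for some $h\in G_y$.
\end{enumerate}
\end{lm}

\begin{proof}
Part (i) follows from the scaffold conditions, and (ii) from transitivity. For
(iii), choose $h'\in G_y$ with $\lambda_s(g,h')=a$, and put
$b'=\lambda_s(h',k)$. Then
\[\textstyle b\le a\cv;\lambda_s(g,k)\le a\cv;a;b'=(\sum H_{yx});b',\]
so $b=f\cv;b'$ for some $f\in H_{yx}$. Since $a;f=a$, we may take $h=h';f$.
\end{proof}

Our examples use the following case of Theorem 4.2 of \cite{coset}. For a union
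$D$ of cosets, $\varphi[D]$ denotes the union of their images under $\varphi$.

\begin{theorem}[Andr\'eka--Givant]\label{T:AG}
Let $G$ be a group and $I$ a non-empty set. For $x,y,z\in I$, let
$H_{xy}=H_{yx}$ be a normal subgroup of $G$, let $\varphi_{xy}$ be an
automorphism of $G/H_{xy}$, and let $C_{xyz}$ be a coset of $H_{xy}H_{xz}$.
Assume the following for all indices.
\begin{enumerate}
\item[(i)] $H_{xx}=\{e\}$, the map $\varphi_{xx}$ is the identity, and
$\varphi_{yx}=\varphi_{xy}\mo$.
\item[(ii)] $\varphi_{xy}[H_{xy}H_{xz}]=H_{xy}H_{yz}$.
\item[(iii)] $\varphi_{yz}[\varphi_{xy}[D]]=\varphi_{xz}[C_{xyz}\mo DC_{xyz}]$
for each coset $D$ of $H_{xy}H_{xz}$.
\item[(iv)] $C_{xyy}=H_{xy}$, $\ \varphi_{xz}[C_{xyz}]=C_{zyx}\mo$, and
$\varphi_{xy}[C_{xyz}]=C_{yxz}\mo$.
\item[(v)] $C_{xyz}C_{xzw}=\varphi_{yx}[C_{yzw}H_{yx}]C_{xyw}$.
\end{enumerate}
Then there is a complete, atomic, measurable relation algebra with one atom
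$[x,g,y]$ for each pair $x,y\in I$ and each coset $gH_{xy}$. Its measurable atoms
are the $[x,e,x]$, and
\[[x,k,z]\le[x,g,y];[y,h,z]\quad\text{if and only if}\quad
k\in\varphi_{yx}\bigl[\varphi_{xy}[gH_{xy}]hH_{yz}\bigr]C_{xyz}.\]
\end{theorem}

We call this a \emph{full coset relation algebra over $G$}, and identify $x$ with
$[x,e,x]$. The atoms below $x;1;y$ are the $[x,g,y]$. Since $C_{xxy}=H_{xy}$
\cite[Theorem 4.6]{coset}, we have $[x,g,x];[x,h,y]=[x,gh,y]$. Hence each $G_x$
is a copy of $G$, and the $H_{xy}$ are the stabilizers of Lemma~\ref{L:stab}.

\section{Coherent coset systems}\label{S:cosets}

Adding one atom to the domain of a scaffold leads to the following problem about
a single group.

\begin{df}
Let $N_i$, for $i\in J$, be normal subgroups of a group $G$. A \emph{coherent
system} for them consists of cosets $D_{ij}$ of $N_iN_j$ such that
\[D_{ii}=N_i,\qquad D_{ji}=D_{ij}\mo,\qquad D_{ik}\seq D_{ij}D_{jk}.\]
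A \emph{solution} is a system of elements $g_i\in G$ with $g_i\mo g_j\in D_{ij}$
for all $i,j\in J$.
\end{df}

\begin{lm}\label{L:three}
Suppose there are indices $1,2,3\in J$, not necessarily distinct, such that each
$N_j$ includes one of $N_1,N_2,N_3$. Then every coherent system has a solution.
\end{lm}

\begin{proof}
Choose $d\in D_{12}$ and $d'\in D_{23}$ with $dd'\in D_{13}$. The elements
$h_1=e$, $h_2=d$, $h_3=dd'$ solve the system on these three indices. For each
$j\in J$, choose $j'\in\{1,2,3\}$ with $N_{j'}\seq N_j$, and choose
$g_j\in h_{j'}D_{j'j}$. Then $g_j\mo g_k\in D_{jj'}D_{j'k'}D_{k'k}$. This product
is a coset of $N_jN_k$ that includes $D_{jk}$, so it equals $D_{jk}$.
\end{proof}

Following Huhn \cite{huhn}, call a lattice of normal subgroups
\emph{$2$-distributive} if its members satisfy
\[A_1\cap A_2A_3A_4=(A_1\cap A_2A_3)(A_1\cap A_2A_4)(A_1\cap A_3A_4).\]
A coherent system is a cocycle in the sense of \v Cech, and the next theorem
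says that it is a coboundary. For finitely many subgroups of an abelian group
that generate a distributive lattice, a resolution of this type was constructed
by Maszczyk \cite{mas}.

\begin{theorem}[Solution Theorem]\label{T:sol}
Let $\mc L$ be a $2$-distributive sublattice of the lattice of normal subgroups
of $G$ that contains $\{e\}$, $G$, and every $N_i$. If $J$ is finite, or if
$\mc L$ has finite length, then every coherent system for the $N_i$ has a
solution.
\end{theorem}

\begin{proof}
For normal subgroups $Q\seq P$, say that a subgroup $N$ \emph{covers} $P/Q$ if
$P\seq NQ$, and \emph{avoids} $P/Q$ if $P\cap N\seq Q$. Both properties pass to
the factors of any refinement of $Q\seq P$. If $N,P,Q\in\mc L$, then
$R=P\cap NQ$ is in $\mc L$, and $N$ covers $R/Q$ and avoids $P/R$. Consequently,
there is a finite chain in $\mc L$ from $G$ to $\{e\}$ such that each $N_iN_j$
covers or avoids each factor. Indeed, if $J$ is finite, refine the chain
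$\{e\}\seq G$ once for each pair $i,j$; if $\mc L$ has finite length, take a
maximal chain.

We solve the system modulo successive terms of this chain. Modulo $G$ there is
nothing to prove. Let $Q\subsetneq P$ be consecutive terms, and suppose
$g_i\mo g_j\in D_{ij}P$ for all $i,j$. The cosets $g_iD_{ij}g_j\mo$ form a
coherent system, and each of them meets $P$. If elements $h_i$ solve this system
modulo $Q$, then the $h_ig_i$ solve the original system modulo $Q$. We may
therefore pass to the new system, to $G/Q$, and to the part of $\mc L$ above $Q$.
In other words, we may assume that $Q=\{e\}$, that each $D_{ij}$ meets $P$, and
that each $N_iN_j$ either includes $P$ or meets it trivially. We shall find a
solution inside $P$.

Write $i\sim j$ if $P\cap N_iN_j=\{e\}$. This relation is symmetric, and it is
reflexive on its domain. If $i\not\sim j$, then $P\seq D_{ij}$, so the pair
imposes no condition on a solution in $P$. If $i\sim j$, then $D_{ij}\cap P$ has
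exactly one element $d_{ij}$. Clearly $d_{ii}=e$ and $d_{ji}=d_{ij}\mo$. Moreover,
\begin{equation*}\tag{1}
i\sim j,\quad j\sim k,\quad i\sim k\qquad\text{imply}\qquad d_{ik}=d_{ij}d_{jk}.
\end{equation*}
In fact, both sides belong to $P$ and to the coset $D_{ij}D_{jk}$ of $N_iN_jN_k$,
while $P\cap N_iN_jN_k=\{e\}$ by $2$-distributivity.

The main point is that
\begin{equation*}\tag{2}
i\sim j\sim k\sim l\qquad\text{implies}\qquad i\sim k\ \text{ or }\ j\sim l.
\end{equation*}
Suppose instead that $P\seq N_iN_k$ and $P\seq N_jN_l$. Put
\[A=N_i\cap N_kP\qquad\text{and}\qquad A'=N_l\cap N_jP.\]
The modular law gives $AN_k=N_kP$ and $A'N_j=N_jP$. Hence $A\seq N_jN_kA'$, and
$2$-distributivity yields
\[A=(A\cap N_jN_k)(A\cap N_kA')(A\cap N_jA').\]
By the modular law and the assumptions $k\sim l$ and $i\sim j$,
\begin{align*}
A\cap N_kA'&\seq N_kP\cap N_kN_l=N_k(P\cap N_kN_l)=N_k,\\
A\cap N_jA'&\seq N_iN_j\cap N_jP=N_j(P\cap N_iN_j)=N_j.
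\end{align*}
Thus $P\seq AN_k\seq N_jN_k$, contrary to $j\sim k$. This proves (2).

Assign to a walk $i_0\sim\dots\sim i_r$ the value
$d_{i_0i_1}\cdots d_{i_{r-1}i_r}$. By (1) and (2), a walk with at least three
steps can be shortened without changing its ends or its value. A closed walk
with at most two steps has value $e$, so every closed walk has value $e$. Choose
a base point in each connected component of $\sim$, and let $h_i$ be the common
value of the walks from the base point to $i$. Put $h_i=e$ if $i$ is not in the
domain of $\sim$. Then $h_i\in P$, and $h_i\mo h_j=d_{ij}$ whenever $i\sim j$.
\end{proof}

The next lemma describes a failure of $2$-distributivity. It is the
group-theoretic form of Huhn's construction of a diamond in a modular lattice
\cite{huhn}. A \emph{$G$-isomorphism} is an isomorphism that commutes with
conjugation by elements of $G$.

\begin{lm}[Cube Lemma]\label{L:cube}
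Let $A_1,\dots,A_4$ be normal subgroups of $G$, and put
\[P=A_1\cap A_2A_3A_4,\qquad Q=(A_1\cap A_2A_3)(A_1\cap A_2A_4)(A_1\cap A_3A_4).\]
\begin{enumerate}
\item[(i)] The group $P/Q$ is abelian, and there are normal subgroups $B\seq T$
of $G$ such that $T/B$ is $G$-isomorphic to $(P/Q)^3$.
\item[(ii)] If $P\ne Q$, then some normal subgroup of $G$ has a central cube.
\item[(iii)] If there are normal subgroups $Q\seq Y\subsetneq X\seq P$ of $G$
with $X/Y$ central in $G/Y$, then $G$ has a central cube.
\end{enumerate}
\end{lm}

\begin{proof}
Define $P_i$ and $Q_i$ like $P$ and $Q$, with $A_1$ and $A_i$ interchanged. Put
$T=P_1P_2P_3P_4$ and $B=Q_1Q_2Q_3Q_4$. Let $i,j,k,l$ be the four indices in any
order. If an element of $A_i$ is written as a product of elements of $A_j$,
$A_k$, $A_l$, then the factors lie in $P_j$, $P_k$, $P_l$. If it is written as a
product of elements of $A_j$ and $A_k$, then the factors lie in $Q_j$ and $Q_k$.
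Hence $T=P_jP_kP_l$ and $B=Q_jQ_kQ_l$. Since the order of the indices was
arbitrary, it follows that
\[P_i\cap P_jP_kB=P_i\cap Q_iP_jP_k=Q_i(P_i\cap P_jP_k)=Q_i.\]
Thus $M_i=P_iB/B$ is $G$-isomorphic to $P_i/Q_i$, and $T/B$ is the direct product
of any three of the $M_i$. Both $M_i$ and $M_j$ are $G$-isomorphic to the
quotient of $T/B$ by $M_kM_l$. Also, $M_i$ commutes with the other three groups,
hence with all of $T/B$. This proves (i).

A non-trivial abelian group has a subgroup with a quotient $\Z_p$. Apply this to
$P/Q$ and take cubes to get a central cube of $T$. Apply it to $X/Y$, all of
whose subgroups are central in $G/Y$, to get a central cube of $G$.
\end{proof}

\section{Representation theorems}\label{S:rep}

We return to the atomic measurable algebra $\f A$.

\begin{lm}[Extension Lemma]\label{L:ext}
Let $s$ be a scaffold on $J$, and let $z\notin J$ be in the same component. For
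each $x\in J$, choose an atom $b_x\le z;1;x$. Then the sets
\[D_{xy}=\{g\in G_z:g\le b_x;s_{xy};b_y\cv\}\]
form a coherent system for the subgroups $N_x=H_{zx}$ of $G_z$. If the elements
$g_x$ are a solution, then $s$ extends to a scaffold on $J\cup\{z\}$ with
$s_{zx}=g_x;b_x$.
\end{lm}

\begin{proof}
An element $g$ is in $D_{xy}$ if and only if $g;b_y\le b_x;s_{xy}$. The atoms
below $b_x;s_{xy}$ form an orbit of $N_x$, and the stabilizer of $b_y$ is $N_y$,
so $D_{xy}$ is a coset of $N_xN_y$. Lemma~\ref{L:stab}(ii) gives $D_{xx}=N_x$,
and taking converses gives $D_{yx}=D_{xy}\mo$. Since $y\le b_y\cv;b_y$, we have
\[b_x;s_{xw};b_w\cv\le(b_x;s_{xy};b_y\cv);(b_y;s_{yw};b_w\cv),\]
and therefore $D_{xw}\seq D_{xy}D_{yw}$.

Given a solution, put $s_{zx}=g_x;b_x$, $\,s_{xz}=s_{zx}\cv$, and $s_{zz}=z$. The
condition $g_x\mo g_y\in D_{xy}$ says that $s_{zy}\le s_{zx};s_{xy}$. The other
inequalities in which $z$ occurs as one of the three indices follow by the cycle
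laws, and those in which it is repeated are trivial.
\end{proof}

The \emph{stabilizer lattice} $\mc L_x$ is the lattice of normal subgroups of
$G_x$ generated by $G_x$ and all the $H_{xy}$. It contains $H_{xx}=\{e\}$.

\begin{theorem}[First Representation Theorem]\label{T:rep1}
An atomic measurable relation algebra whose stabilizer lattices are
$2$-distributive is representable. It is completely representable if, in
addition, it has countably many measurable atoms or each stabilizer lattice has
finite length.
\end{theorem}

\begin{proof}
By Theorem~\ref{T:sol} and Lemma~\ref{L:ext}, a scaffold on a finite set extends
to any further atom of its component. We show that the set of all basic
$n\times n$ matrices is a relational basis. Condition (B1) follows from
Lemma~\ref{L:wit}(i),(ii), applied to a scaffold on $\{x,y\}$.

Let $\mu$ be a basic matrix, and $J$ the set of its diagonal entries. For each
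$x\in J$, choose an index $r(x)$ with $\mu_{r(x)r(x)}=x$. Then
$s_{xy}=\mu_{r(x)r(y)}$ defines a scaffold on $J$. If $\mu_{ii}=x$, put
$g_i=\mu_{r(x)i}\in G_x$. We have $\mu_{ij}\le\lambda_s(g_i,g_j)$, and equality
holds because both sides are atoms. Now suppose $\mu_{ij}\le a;b$ and $k\ne i,j$.
There is a measurable atom $y$ with $a\le\mu_{ii};1;y$ and $b\le y;1;\mu_{jj}$.
Extend $s$ to $J\cup\{y\}$, and replace $g_k$ by the element supplied by
Lemma~\ref{L:wit}(iii). This proves (B2). The algebra is therefore in every
$\RA_n$, so it is representable.

A scaffold on a countable component can be built one atom at a time. If the
lattices have finite length, then scaffolds on infinite sets also extend, so
Zorn's Lemma gives a scaffold on each component.
\end{proof}

For solvable groups, representability can hold even when $2$-distributivity
fails. The idea is to extend only specially chosen scaffolds. We need the
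following results of P.~Hall on a finite solvable group $G$; see
\cite[Chapter I, Sections 4 and 5]{dh}. A \emph{complement basis} of $G$ consists
of one Hall $p'$-subgroup $S_p$ for each prime $p$. Its \emph{normalizer} $M$ is
the intersection of the normalizers of the $S_p$.
\begin{enumerate}
\item[(H1)] Complement bases exist, and any two are conjugate by a single element.
\item[(H2)] If $N$ is normal, then the groups $S_pN/N$ form a complement basis of
$G/N$ with normalizer $MN/N$.
\item[(H3)] $M$ covers every central chief factor of $G$, and avoids every other
chief factor.
\end{enumerate}

\begin{lm}\label{L:hall}
The map $N\mapsto M\cap N$ is a homomorphism from the lattice of normal subgroups
of $G$ to that of $M$. If $G$ has no central cube, then its image is
$2$-distributive.
\end{lm}

\begin{proof}
Meets are obviously preserved. By (H3), the order $c(N)$ of $M\cap N$ is the
product of the orders of the central factors below $N$ in any chief series of $G$
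through $N$. Since $NN'/N'$ is $G$-isomorphic to $N/(N\cap N')$,
\[c(NN')=c(N)c(N')/c(N\cap N')=|(M\cap N)(M\cap N')|.\]
Hence joins are preserved. If the image is not $2$-distributive, then there are
$P$ and $Q$ as in Lemma~\ref{L:cube} with $M\cap P\ne M\cap Q$. Some chief factor
between $Q$ and $P$ is then not avoided by $M$, so it is central. Apply
Lemma~\ref{L:cube}(iii).
\end{proof}

\begin{theorem}[Second Representation Theorem]\label{T:rep2}
If the groups of a measurable relation algebra are finite and solvable, and none
of them has a central cube, then the algebra is completely representable.
\end{theorem}

\begin{proof}
The algebra is atomic. In each $G_x$, fix a complement basis of groups $S_{x,p}$,
with normalizer $M_x$, and put $q_{x,p}=\sum S_{x,p}$. Call an element
$r\le x;1;y$ \emph{aligned} if
\[q_{x,p};r=r;q_{y,p}\qquad\text{for every prime }p.\]
The elements of $M_x$ are aligned, and so are converses and relative products of
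aligned elements.

Every non-zero rectangle $x;1;y$ has an aligned atom below it. To see this, take
any atom $a$ below it. The isomorphism of Lemma~\ref{L:stab}(i) carries the image
of the chosen basis of $G_x$ to a complement basis of $G_y/H_{yx}$. By (H1) and
(H2), there is an $h\in G_y$ with $q_{x,p};a=a;h;q_{y,p};h\cv$ for all $p$. The
atom $a;h$ is aligned.

By Zorn's Lemma, it now suffices to extend a scaffold $s$ of aligned atoms on
$J$ to a scaffold of aligned atoms on $J\cup\{z\}$. Choose the atoms $b_x$ of
Lemma~\ref{L:ext} to be aligned, and write $M=M_z$. The element
$\sum D_{xy}=b_x;s_{xy};b_y\cv$ is aligned, which means that
$S_{z,p}D_{xy}=D_{xy}S_{z,p}$ for all $p$. Thus $D_{xy}$, as an element of
$G_z/N_xN_y$, normalizes the image of the basis. By (H2), the set
\[D'_{xy}=M\cap D_{xy}\]
is not empty. By Lemma~\ref{L:hall}, it is a coset of $(M\cap N_x)(M\cap N_y)$.
For the same reason, both sides of the inclusion
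$D'_{xy}D'_{yw}\seq M\cap D_{xy}D_{yw}$ are cosets of $M\cap N_xN_yN_w$. They are
therefore equal, and $D'_{xw}\seq D'_{xy}D'_{yw}$. So the $D'_{xy}$ form a
coherent system in $M$. This system has a solution $g_x\in M$, by
Lemma~\ref{L:hall} and Theorem~\ref{T:sol}. The atoms $g_x;b_x$ are aligned, and
they extend $s$ by Lemma~\ref{L:ext}.
\end{proof}

\section{Examples over a prescribed group}\label{S:ex}

Let $G$ be any group with a central cube. Choose normal subgroups $B\seq T$ such
that $T/B$ is central in $G/B$ and isomorphic to $\Z_p^3$. Identify $T/B$ with
the additive group
\[V=\Z_p^4/\langle(1,1,1,1)\rangle,\]
and let $u_0,u_1,u_2,u_3$ be the images of the unit vectors. Any three of them
span $V$. This is the configuration of four subgroups used in \cite{coset} and
\cite{agn}. We spread it over a large grid.

Let $m\ge4$ be even, and put $I=\Z_m\times\Z_m$. A \emph{row} of $I$ is a set
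$\Z_m\times\{j\}$, and a \emph{column} is a set $\{i\}\times\Z_m$. Give the point
$x=(i,j)$ four \emph{labels}: $x_0$ and $x_1$ are the even and the odd member of
$\{i,i+1\}$, while $x_2$ and $x_3$ are the even and the odd member of
$\{j,j+1\}$. The labels determine the point. For each $\nu<4$, exactly one point
differs from $x$ in label $\nu$ alone. These four points are the
\emph{neighbors} $(i\pm1,j)$ and $(i,j\pm1)$ of $x$.

For non-empty $X\seq I$, let $W_X$ be the span of those $u_\nu$ for which label
$\nu$ is not constant on $X$. Write $W_{xy}$ for $W_{\{x,y\}}$, and so on. If $X$
and $Y$ meet, then $W_X+W_Y=W_{X\cup Y}$.

Put $d=(0,0)$ and $\gamma(d)=*$. For $x\ne d$, let $\gamma(x)$ be the least $\nu$
with $x_\nu\ne d_\nu$. Define $c_{xyz}$ to be $u_2$ or $-u_2$ if
$(\gamma(x),\gamma(y),\gamma(z))$ is respectively an even or an odd permutation
of $(*,0,1)$, and to be $0$ otherwise.

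For $x\ne y$, let $H_{xy}$ be the inverse image of $W_{xy}$ in $T$. For $x,y,z$
not all equal, let $C_{xyz}$ be the inverse image of $c_{xyz}+W_{xyz}$. Put
$H_{xx}=C_{xxx}=\{e\}$, and take every $\varphi_{xy}$ to be the identity.

\begin{lm}
These data satisfy the hypotheses of Theorem~\textnormal{\ref{T:AG}}.
\end{lm}

\begin{proof}
Since $T/B$ is central, the $H_{xy}$ are normal and (iii) holds. Conditions (i)
and (ii) are clear, and (iv) holds because $c$ is alternating. Condition (v) is
trivial for four equal indices, and otherwise it says that
\[c_{yzw}-c_{xzw}+c_{xyw}-c_{xyz}\in W_{xyzw}.\]
The left side is an alternating function of the four values of $\gamma$. It is
therefore zero unless these values are distinct. If they are distinct and the
left side is not zero, then one of the points is $d$, and the others differ from
$d$ in three different labels. In that case $W_{xyzw}=V$.
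\end{proof}

Let $\f C_m$ be the resulting full coset relation algebra over $G$.

\begin{theorem}\label{T:nonrep}
The algebra $\f C_m$ is not representable.
\end{theorem}

\begin{proof}
Suppose $\vartheta$ is a representation. Choose $v$ with $(v,v)\in\vartheta(d)$,
and for each $x$ choose $v_x$ with $(v,v_x)\in\vartheta([d,e,x])$. Then
$(v_x,v_y)$ belongs to the image of $[x,e,d];[d,e,y]$. For $x\ne y$, this product
is a finite sum of atoms $[x,t,y]$ with $t\in T$, even if $G$ is infinite. So
$(v_x,v_y)$ lies in the image of one such atom. Let $f_{xy}$ be the image of $t$
in $V$, and put $f_{xx}=0$. The multiplication rule gives
\begin{equation*}\tag{1}
f_{xz}\equiv f_{xy}+f_{yz}+c_{xyz}\pmod{W_{xyz}}.
\end{equation*}
In particular, if $c$ vanishes on the triples from a set $X$, then the sum of $f$
along a walk in $X$ from $x$ to $y$ is congruent to $f_{xy}$ modulo $W_X$. This
applies when $d\notin X$, and also when label $0$ or label $1$ is constant on $X$.

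Put $\alpha_{ij}=f_{(i-1,j),(i,j)}$ and $\beta_{ij}=f_{(i,j-1),(i,j)}$. Let
$\bar\imath\in\{0,1\}$ be the parity of $i$, and define linear forms on $V$ by
\[\ell_{ij}(t)=t_{\bar\imath}-t_{2+\bar\jmath},\qquad
\kappa(t)=t_0-t_1,\qquad\rho(t)=t_2-t_3.\]
On the square $X=\{i-1,i\}\times\{j-1,j\}$, the labels $\bar\imath$ and
$2+\bar\jmath$ are constant. Hence $c$ vanishes on $X$, and $\ell_{ij}$ vanishes
on $W_X$. Comparing the two routes from $(i-1,j-1)$ to $(i,j)$, we get
\[\ell_{ij}(\alpha_{i,j-1}+\beta_{ij}-\beta_{i-1,j}-\alpha_{ij})=0.\]
Sum these equations over all $i$ and $j$. Since
$\ell_{i,j+1}-\ell_{ij}=(-1)^j\rho$ and $\ell_{ij}-\ell_{i+1,j}=(-1)^i\kappa$, the
result is
\begin{equation*}\tag{2}
\sum_j(-1)^j\rho\Bigl(\sum_i\alpha_{ij}\Bigr)+
\sum_i(-1)^i\kappa\Bigl(\sum_j\beta_{ij}\Bigr)=0.
\end{equation*}

On a column $X$, labels $0$ and $1$ are constant, so $c$ vanishes on $X$ and
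$\kappa$ vanishes on $W_X$. Every term of the second sum in (2) is therefore
zero. For a row $X$, the form $\rho$ vanishes on $W_X=\langle u_0,u_1\rangle$, so
the rows that miss $d$ also contribute zero. In the remaining row, put $y=(1,0)$
and $z=(-1,0)$. Then $\gamma(y)=0$ and $\gamma(z)=1$, so (1) gives
\[\sum_i\alpha_{i0}\equiv f_{dy}+f_{yz}-f_{dz}\equiv-c_{dyz}=-u_2
\pmod{\langle u_0,u_1\rangle}.\]
The left side of (2) is thus $-1$, a contradiction.
\end{proof}

The obstruction seems to be located at $d$, but it can be moved around the grid.
Moving a defect away from a bounded number of marked places is the idea behind
the construction of Cai, F\"urer, and Immerman \cite{cfi}, and we use it in the
same way.

\begin{lm}\label{L:move}
If $s$ is a scaffold on $I\setminus\{w\}$, and $w'$ is a neighbor of $w$, then
there is a scaffold on $I\setminus\{w'\}$ that agrees with $s$ on
$I\setminus\{w,w'\}$. Consequently, every proper subset of $I$ carries a scaffold.
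\end{lm}

\begin{proof}
Suppose $w'$ differs from $w$ in label $\nu$. Each $x\ne w,w'$ differs from $w$
in some label other than $\nu$. Hence $H_{wx}$ includes $H_{wy}$ for one of the
three neighbors $y\ne w'$ of $w$. By Lemmas~\ref{L:three} and \ref{L:ext}, the
restriction of $s$ to $I\setminus\{w,w'\}$ extends to $w$. The last assertion
follows because the atoms $[x,e,y]$ form a scaffold on $I\setminus\{d\}$.
\end{proof}

\begin{theorem}\label{T:basis}
The algebra $\f C_m$ belongs to $\RA_n$ whenever $4\le n<m$.
\end{theorem}

\begin{proof}
Call $w$ \emph{clear} of a set $X\seq I$ if the row and the column of $w$ both
miss $X$. Such a point exists whenever $|X|\le n$. Let $\mc B$ consist of the
matrices $(\lambda_s(g_i,g_j))_{i,j<n}$, where $g_i\in G_{x^i}$, the point $w$ is
clear of $\{x^0,\dots,x^{n-1}\}$, and $s$ is a scaffold on $I\setminus\{w\}$.
Condition (B1) follows from Lemmas~\ref{L:move} and \ref{L:wit}.

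For (B2), take such a matrix, an index $k\ne i,j$, and atoms $a\le x^i;1;y$ and
$b\le y;1;x^j$ with $\lambda_s(g_i,g_j)\le a;b$. Put $X=\{x^l:l\ne k\}$, and
choose $w'$ clear of $X\cup\{y\}$. Walk from $w$ along its row to the column of
$w'$, and then along that column to $w'$. The walk misses $X$. Applying
Lemma~\ref{L:move} at each step gives a scaffold $s'$ on $I\setminus\{w'\}$ that
agrees with $s$ on $X$. Replace $s$ by $s'$, and $g_k$ by the element of $G_y$
supplied by Lemma~\ref{L:wit}(iii). The new matrix is in $\mc B$ and has the
required entries.
\end{proof}

\section{A characterization theorem}\label{S:main}

The preceding two sections combine to give the main result. Classes of groups are
understood to be closed under isomorphism.

\begin{theorem}[Characterization Theorem]\label{T:main}
Let $\K$ be a class of groups that is closed under normal subgroups, or consists
of nilpotent groups, or consists of finite solvable groups. The following
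conditions are equivalent.
\begin{enumerate}
\item[(i)] Every atomic measurable relation algebra whose groups belong to $\K$
is representable.
\item[(ii)] For each $G\in\K$ there is an $n\ge4$ such that every full coset
relation algebra over $G$ that belongs to $\RA_n$ and has finitely many
measurable atoms is representable.
\item[(iii)] No group in $\K$ has a central cube.
\end{enumerate}
\end{theorem}

\begin{proof}
Obviously (i) implies (ii), and Theorems~\ref{T:nonrep} and \ref{T:basis} show
that (ii) implies (iii). Assume (iii). If $\K$ consists of finite solvable groups,
apply Theorem~\ref{T:rep2}. In the other two cases it suffices, by
Theorem~\ref{T:rep1}, to show that the lattice of normal subgroups of each
$G\in\K$ is $2$-distributive. If it is not, there are $P\ne Q$ as in
Lemma~\ref{L:cube}. When $\K$ is closed under normal subgroups, part (ii) of that
lemma gives a contradiction. When $G$ is nilpotent, $P/Q$ meets the center of
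$G/Q$ non-trivially, so part (iii) of the lemma gives a contradiction.
\end{proof}

\begin{cor}
Let $\mc N$ be a set of positive integers. All measurable relation algebras whose
measures lie in $\mc N$ are representable if and only if no member of $\mc N$ is
divisible by the cube of a prime.
\end{cor}

\begin{proof}
The groups of cube-free order form a class that is closed under subgroups, and
none of them has a central cube. On the other hand, $\Z_p^3\times\Z_k$ has order
$p^3k$ and has a central cube.
\end{proof}

The announcements recalled in the introduction also follow, with complete
representability. If a group is a product of two finite cyclic groups, or has no
chain of four normal subgroups, then its lattice of normal subgroups has finite
length and is $2$-distributive, by Lemma~\ref{L:cube}. So Theorem~\ref{T:rep1}
applies.

Further cases of Theorem~\ref{T:main} are the metacyclic groups, finite or
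infinite, and the subgroups of $\mathbb Q\times\mathbb Q$. Another is the
semidirect product $\Z_3^k\rtimes\Z_2$, where $\Z_2$ acts by inversion. A chief
series of this group has only one central factor, so the group forces
representability for every $k$. For $k\ge3$, its normal subgroup $\Z_3^k$ does not.

\section{A non-solvable example}\label{S:psl}

We finish by showing that solvability cannot be omitted from
Theorem~\ref{T:rep2}. Let $F$ be the field with $13$ elements, and let
$S=\mathrm{PSL}_2(13)$, a simple group of order $1092$. We use two classical
facts. First, $S$ has no non-trivial action on at most $13$ points
\cite[II.8.28]{hup}. Second, the projective cover $P$ of the trivial $FS$-module
is uniserial with factors $F,M,F$, where $M$ is the simple $11$-dimensional
module of binary forms of degree ten \cite[Section 7]{alp}.

\begin{lm}\label{L:beta}
There are finite $FS$-modules $E$ and $W$, a non-zero invariant linear form
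$\varepsilon$ on $E$, and an equivariant bilinear map
$\beta\colon E\times E\to W$ with the following properties.
\begin{enumerate}
\item[(i)] Neither $E_0=\ker\varepsilon$ nor $W$ has a trivial composition factor.
\item[(ii)] If $\varepsilon(u)=\varepsilon(v)=1$, then $\beta(u,v)\ne0$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $L$ be the radical of $P$, of dimension $12$, and let $\varepsilon$ span its
socle. Let $E$ be the dual of $L$. Thus $L$ and $\Sym L$ are the spaces of linear
and of quadratic forms on $E$, and $E_0$ is the dual of $M$.

Over a subgroup of order $13$, the module $L$ is the augmentation ideal, so
$L\otimes L$ is the direct sum of $F$ and a free module. Its direct summand
$\Sym L$ has dimension $78=6\cdot13$, and is therefore free over this subgroup.
Hence $\Sym L$ is a projective, and so injective, $FS$-module. It contains the
fixed vector $\varepsilon^2$, so it contains the injective hull $P$ of $F$. Write
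$\Sym L=P\oplus Q$.

An element of $S$ of order prime to $13$ has eigenvalues
$\zeta^{-5},\dots,\zeta^5$ on $M$, where $\zeta$ is a root of unity of the same
order. The Brauer characters are therefore as follows.
\[\begin{array}{c|cccc}
\text{order}&1&2&3,\,6&7\\
\text{number of elements}&1&91&364&3\cdot156\\ \hline
L&12&0&0&-\zeta-\zeta\mo\\
P&13&1&1&1-\zeta-\zeta\mo\\
\Sym L&78&6&0&1
\end{array}\]
The values of the character of $P$ on the three classes of order $7$ add up to
$4$. The number of trivial composition factors of $\Sym L$ is the inner product
of the last two rows, namely
\[(13\cdot78+91\cdot6+156\cdot4)/1092=2.\]
Both occur in $P$, so $Q$ has no trivial composition factor.

We claim that the forms in $Q$ have no common zero $u$ with $\varepsilon(u)=1$.
Suppose they do. Then they vanish on the orbit $Z$ of $u$. Let $L_1$ and $L_2$ be
the spaces of functions on $Z$ obtained by restricting $L$ and $\Sym L$. Since
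$\varepsilon$ restricts to the constant $1$ and spans the socle of $L$, we have
$L_1\cong L$ and $L_1\seq L_2$. Also, $\dim L_2\le13$.

The space $L_2$ is closed under multiplication. This is clear if $L_2=L_1$.
Otherwise $L_2/L_1$ is the trivial module, and multiplication induces a non-zero
invariant symmetric bilinear form on $L_1/F\cong M$. The form is non-degenerate
because $M$ is simple. Given $h\in L_1$, choose a non-constant $f\in L_1$ with
$hf\in L_1$, and then a $g\in L_1$ with $fg\notin L_1$. We get
\[hL_2=hL_1+F(hf)g\seq L_2,\]
and closure follows. A unital algebra of $F$-valued functions on a finite set
consists of the functions that are constant on the blocks of some partition. For
$L_2$ there are at most $13$ blocks, and $S$ permutes them, necessarily
trivially. Then $S$ acts trivially on $L_1\cong L$. This contradiction proves the
claim.

Put $W=Q^*\oplus E_0$ and
\[\beta(u,v)=\bigl(q\mapsto q(u,v),\ \varepsilon(v)u-\varepsilon(u)v\bigr),\]
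where $q(u,v)$ is the symmetric bilinear form with $q(u,u)=q(u)$. Property (i)
holds. If $\varepsilon(u)=\varepsilon(v)=1$ and $\beta(u,v)=0$, then $u=v$ is a
common zero of $Q$. The claim therefore gives (ii).
\end{proof}

The obstruction to lifting a pair of cocycles to a Heisenberg group is their cup
product. We use this familiar principle to turn $\beta$ into an obstruction to
the existence of a scaffold.

\begin{theorem}\label{T:psl}
There is a finite group $G$ with no central chief factor, and hence with no
central cube, such that some full coset relation algebra over $G$ with sixteen
measurable atoms is not representable.
\end{theorem}

\begin{proof}
We first define the group. Let $V=F^2$, with trivial action of $S$, and extend
$\beta$ by $\beta(u\otimes t,v\otimes t')=\beta(u,v)\otimes t\otimes t'$. The set
\[R=(E\otimes V)\times(E\otimes V)\times(W\otimes V\otimes V)\]
is a group under
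\[(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+\beta(a,b')),\]
and $S$ acts on it. Put $\Gamma=R\rtimes S$. Applying $\varepsilon$ to $a$ and
$b$ defines a homomorphism $\pi$ from $\Gamma$ onto $V\times V$ that is trivial
on $S$. Let $G$ be its kernel. It has a normal series with factors $S$,
$\,(E_0\otimes V)^2$, and $W\otimes V\otimes V$. By Lemma~\ref{L:beta}(i), it has
no central chief factor.

Next we define the algebra. Let $Y=\{0,1\}^2\seq V$ and $I=Y\times Y$. For
non-empty $X\seq I$, let $U$ and $U'$ be the subspaces of $V$ spanned by the
differences of the first, respectively second, coordinates of points of $X$. Put
\[N_X=(E\otimes U)\times(E\otimes U')\times
\bigl(W\otimes(U\otimes V+V\otimes U')\bigr).\]
This is the kernel of the coordinatewise map from $R$ to the analogous group
built on $V/U$ and $V/U'$, and it is normal in $\Gamma$. The group
$H_X=G\cap N_X$ is given by the same formula with $E_0$ in place of $E$. Hence
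$H_XH_{X'}=H_{X\cup X'}$ whenever $X$ and $X'$ meet.

For $i=(i_1,i_2)\in Y$, put $\sigma_i=(-1)^{i_1+i_2}$, and define linear forms on
$V$ by
\[\ell_{ij}(t)=\sigma_i\sigma_j\det(j-i,t).\]
We also apply these forms to the $V$-factors of tensors. Since
$\sum_j\sigma_j=0$ and $\sum_j\sigma_jj=0$,
\begin{equation*}\tag{1}
\ell_{ij}(j-i)=0,\qquad\sum_j\ell_{ij}=0,\qquad\sum_i\ell_{ij}=0.
\end{equation*}
Choose vectors $\eta_{ij}=-\eta_{ji}$ in $V$ with
$\sum_{i,j}\ell_{ij}(\eta_{ij})=1$; one non-zero pair suffices. For $x=(i,k)$ and
$y=(j,l)$, choose $t_{xy}\in\Gamma$ with $\pi(t_{xy})=(\eta_{ij},\eta_{kl})$, in
such a way that $t_{xx}=e$ and $t_{yx}=t_{xy}\mo$. Let $\varphi_{xy}$ be induced
by $g\mapsto t_{yx}gt_{xy}$, and put
\[C_{xyz}=G\cap t_{xy}t_{yz}t_{zx}N_{xyz}.\]
The differences of any three distinct points of $Y$ span $V$, and the sum of
$\eta$ around a triangle with a repeated vertex is zero. Hence
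$\pi(t_{xy}t_{yz}t_{zx})\in\pi(N_{xyz})$, and $C_{xyz}$ is a coset of $H_{xyz}$.

Conditions (i) and (ii) of Theorem~\ref{T:AG} are clear. Since $G/H_X$ embeds in
$\Gamma/N_X$, the other conditions may be checked in the latter group, with $X$
the set of indices involved and with $t_{xy}t_{yz}t_{zx}$ in place of $C_{xyz}$.
Both sides of (iii) become conjugation by $t_{xy}t_{yz}$. The two sides of the
three equations in (iv) become $e$, $\,t_{zx}t_{xy}t_{yz}$, and
$t_{yz}t_{zx}t_{xy}$ respectively. Both sides of (v) become
$t_{xy}t_{yz}t_{zw}t_{wx}$. We thus obtain a finite full coset relation algebra
over $G$.

Suppose that it is representable. Then it has a scaffold of atoms $[x,g_{xy},y]$.
By the multiplication rule, the elements $r_{xy}=g_{xy}t_{xy}$ satisfy
\begin{equation*}\tag{2}
r_{xy}r_{yz}\equiv r_{xz}\pmod{N_{xyz}}.
\end{equation*}
These congruences survive the replacement of $r_{xy}$ by $h_xr_{xy}h_y\mo$, for
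any elements $h_x\in\Gamma$. Make this replacement first with $h_x$ the
$S$-component of $r_{ox}$, where $o\in I$ is fixed. As $N_{xyz}\seq R$, the new
elements lie in $R$, and their images under $\pi$ are unchanged. So we may write
$r_{xy}=(a_{xy},b_{xy},c_{xy})$. Put
\[A_{ij}=a_{(i,0),(j,0)},\quad B_{kl}=b_{(0,k),(0,l)},\quad
u=\sum_{i,j}\ell_{ij}(A_{ij}),\quad v=\sum_{k,l}\ell_{kl}(B_{kl}).\]
The choice of $\eta$ gives $\varepsilon(u)=\varepsilon(v)=1$.

Make a second replacement, with
$h_{(i,k)}=(a_{(i,0),(i,k)},\,b_{(0,k),(i,k)},\,0)$, and denote the new elements
by $(a'_{xy},b'_{xy},c'_{xy})$. For $x=(i,k)$ and $y=(j,l)$, it follows from (2)
that
\[a'_{xy}\equiv A_{ij}\pmod{E\otimes\langle j-i\rangle},\qquad
b'_{xy}\equiv B_{kl}\pmod{E\otimes\langle l-k\rangle}.\]
In particular, $a'_{xy}=0$ when $i=j$. Again by (2), the products along the two
routes from $x$ to $y$, through $(j,k)$ and through $(i,l)$, are congruent modulo
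$N_{xy}$. Apply $\ell_{ij}\otimes\ell_{kl}$ to their third coordinates to obtain
\begin{multline*}
\beta\bigl(\ell_{ij}(A_{ij}),\ell_{kl}(B_{kl})\bigr)\\
=(\ell_{ij}\otimes\ell_{kl})\bigl(c'_{(i,k),(i,l)}+c'_{(i,l),(j,l)}
-c'_{(i,k),(j,k)}-c'_{(j,k),(j,l)}\bigr).
\end{multline*}
Sum over all $i,j,k,l\in Y$. Each of the four terms $c'$ is independent of one of
the four indices, so the right side sums to zero, by (1). The left side sums to
$\beta(u,v)$. This contradicts Lemma~\ref{L:beta}(ii).
\end{proof}

\end{document}
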